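\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\newcommand\cH{\mathcal H}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\ocH{{\overline\cH}}
\newcommand\cHgnm{\cH_{g,n}(\mu)}
\newcommand\ocHgnm{\overline\cH_{g,n}(\mu)}
\newcommand\hB{\widehat B}
\newcommand\hY{\widehat Y}

\begin{document}

\title[Growth of cohomology of strata of differentials]{Non-vanishing and growth of the cohomology of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

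\begin{abstract}
We show that every non-hyperelliptic component of a compactified holomorphic stratum of genus $g\ge 9$ has non-zero third cohomology, except possibly for seven signatures in each genus. For all other signatures the third Betti number is at least $3.47^g$ in large genus, and it equals $g^{g+n+o(g)}$ if the $n$ zeroes have orders $g^{o(1)}$. In each fixed degree $k\ge4$ the Betti number equals $g^{g+n+o(g)}$ for every signature.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mu=(m_1\ge\dots\ge m_n)$ be a tuple of integers with sum $2g-2$. The projectivized stratum $\cHgnm$ parameterizes curves of genus~$g$ with $n$ numbered points $z_i$ such that $\sum m_iz_i$ is a canonical divisor. We assume that it is non-empty, and call $\mu$ \emph{holomorphic} if all $m_i\ge1$. The moduli space of multi-scale differentials $\ocHgnm$ of \cite{bcggm} is a smooth compactification with normal crossing boundary and projective coarse space \cite{ccm}. We write $\ocH$ for one of its connected components, and $b_k$ for rational Betti numbers.

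Devkota and Grushevsky \cite[Thm.~1.1]{dg} proved that $H^3(\ocHgnm)\ne0$ if $m_1\ge9$ and $g\ge3$ (or $g=2$ and $n\ge3$). They also showed that $b_3$ grows quickly with~$m_1$ when $m_2,\dots,m_n$ are fixed: their count of partitions gives a lower bound $\exp(c\sqrt g)$. In \cite[Rems.~1.4 and~1.5]{dg} they leave open the strata with $m_1\le8$, and the question whether every non-hyperelliptic component carries such classes. In the other direction, Devkota and Lee \cite{dl} showed that there is no odd cohomology for $\mu=(4),(2,2),(3,1)$. For open strata with many simple zeroes see \cite{cl,tosteson}.

We replace $m_1$ by the total order of the multiple zeroes,
\[
 \sigma(\mu)=\sum_{m_i\ge2}m_i ,
\]
and treat each component separately. Our main results are the following.

\begin{thm}\label{thm:H3}
Suppose that $g\ge3$ and $\sigma(\mu)\ge9$, or that $g\ge9$ and $\sigma(\mu)\ge6$. Then $H^3(\ocHgnm)\ne0$. If $\mu$ is holomorphic, then $H^3(\ocH)\ne0$ for every non-hyperelliptic component~$\ocH$.
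\end{thm}

In each genus $g\ge9$ this leaves only seven holomorphic signatures, namely those whose multiple zeroes have orders
\begin{equation}\label{eq:seven}
 \emptyset,\quad(2),\quad(3),\quad(4),\quad(5),\quad(2,2),\quad(3,2).
\end{equation}

Let $\rho=3.475\ldots$ be the number such that $1/\rho$ is the positive solution of $T(x)=1$, where
\[
 T(x)=x+3x^2+10x^3+\sum_{h\ge4}3(2h-1)x^h .
\]

\begin{thm}\label{thm:exp}
\leavevmode
\begin{enumerate}
\item There is a constant $c>0$ such that $b_3(\ocH)\ge c^n\rho^g$ for every non-hyperelliptic component of every holomorphic stratum with $m_1\ge13$.
\item For fixed integers $m_2,\dots,m_n$ of any sign there is a constant $c>0$ such that $b_3(\ocHgnm)\ge c\rho^g$ for large~$g$.
\item For large~$g$, every non-hyperelliptic component of every holomorphic stratum with $\sigma(\mu)\ge6$ has $b_3(\ocH)\ge3.47^g$.
\end{enumerate}
\end{thm}

If the zeroes have small order, or if the degree is higher, the growth is much faster, and we determine it.

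\begin{thm}\label{thm:sharp}
Let $\ocH$ be a non-hyperelliptic component of a holomorphic stratum. The following estimates hold as $g\to\infty$, uniformly in~$\mu$.
\begin{enumerate}
\item If $\sigma(\mu)\ge6$, then
\[\log b_3(\ocH)=(g+n)\log g+O\bigl(g\log(m_1\log g)\bigr).\]
\item For every fixed $k\ge4$, with no condition on~$\mu$,
\[\log b_k(\ocH)=(g+n)\log g+O(g\log\log g).\]
\item The estimate in (2) also holds for the dimension of the space of algebraic classes in $H^6(\ocH)$ modulo tautological classes.
\end{enumerate}
\end{thm}

For example, $b_3=g^{2g+o(g)}$ for both components of $\ocH_{g,g-1}(2,\dots,2)$, and $b_5=g^{3g+o(g)}$ for the principal stratum. For holomorphic strata of large genus, part~(3) removes the assumption $m_1\ge13$ from \cite[Thm.~1.3]{dg} and gives the true growth rate there.

\begin{rem}
Two questions remain open. We expect, but do not prove, that $H^3$ vanishes in large genus for the signatures~\eqref{eq:seven}. We also do not know whether $\rho$ is the exact growth rate of $b_3$ for fixed~$n$. In that range our upper bound is far from our lower bound.
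\end{rem}

As in \cite{dg}, which builds on \cite{clp}, our classes are pushed forward from boundary strata that map onto curves of positive genus. The curves in \cite{dg} parameterize differentials on elliptic curves. Most of ours parameterize differentials on~$\bP^1$, which allows zeroes of much smaller order. We separate the classes using the rational curves obtained by rescaling part of a level, following the proof of linear independence of boundary divisors in the appendix to \cite{dg}, written with Chen and M\"oller. The upper bound adapts the induction of Arbarello and Cornalba \cite{ac} and reduces the problem to a count of ribbon graphs.

\subsection*{Structure of the paper}
Section~\ref{sec:background} fixes notation and lists the curves that we use. In Section~\ref{sec:H3} we give a criterion for linear independence and prove Theorem~\ref{thm:H3}. Section~\ref{sec:lower} proves Theorem~\ref{thm:exp} and the lower bounds in Theorem~\ref{thm:sharp}. The upper bound is proven in Section~\ref{sec:upper}. The genus computations are collected in Section~\ref{sec:curves}.

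\section{Notation and Background}\label{sec:background}
All (co)homology has rational coefficients, so we pass freely between stacks and their coarse spaces. Tautological classes are those of \cite[Def.~2.5]{dg}.

\subsection*{Boundary strata}
We refer to \cite{bcggm}, \cite[\S\S~4, 5, 7]{cmz} and \cite[\S~2]{dg} for the following facts. Let $\Gamma$ be an enhanced level graph with levels $0,\dots,-L$. A vertical edge~$e$ with enhancement $\kappa_e$ gives a zero of order $\kappa_e-1$ at its upper end $e^+$, and a pole of order $\kappa_e+1$ at its lower end $e^-$. The genus of a vertex is determined by the orders at its half-edges.

Let $Y^{[i]}$ be the space of tuples of differentials on smooth pointed curves, one for each vertex of level~$i$, that satisfy the residue conditions. Let $B^{[i]}$ be the multi-scale compactification of the generalized stratum $Y^{[i]}/\bC^*$. It is smooth, and carries the line bundle $\cO(-1)$ spanned by the top level differential.

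Suppose that $\Gamma$ has no horizontal edges. An irreducible component~$D$ of its closed boundary stratum is smooth of codimension~$L$. We denote its inclusion by $\iota_D$. There are finite surjections
\begin{equation}\label{eq:cp}
 D\xleftarrow{\ c\ }D^s\xrightarrow{\ p\ }B_D ,
\end{equation}
where $B_D$ is a component of $\prod_iB^{[i]}$. Let $Y_D$ be the corresponding component of $\prod_iY^{[i]}$. Let $M_D$ be the normalization of the image of $D$ in $\bigl(\prod_v\overline M_{g_v,n_v}\bigr)/\Aut(\Gamma)$. Each of $D$, $B_D$ and $Y_D$ maps dominantly to~$M_D$.

Suppose also that for each $i=1,\dots,L$ some edge $e_i$ joins the levels $1-i$ and $-i$. The normal bundle formula \cite[\S~7]{cmz}, in the form \cite[eqs.~(4), (5)]{dg}, gives
\begin{equation}\label{eq:normal}
 c^*c_L(N_D)=p^*(\nu_1\cdots\nu_L).
\end{equation}
Here $-\nu_i$ is a linear combination with positive coefficients of $\psi_{e_i^+}$, $\psi_{e_i^-}$, and the boundary divisors of $B_D$ along which $e_i$ crosses two level passages.

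The graphs that we construct have a distinguished top level vertex, the \emph{hub}, which carries all marked poles. For every other top level vertex, the global residue condition requires the residues at the lower ends of its edges to sum to zero. The same equation for the hub then follows from the residue theorem. A \emph{tail} is a top level vertex with one edge and no marked point. A tail of genus~$h$ thus produces a residueless pole of order~$2h$.

\subsection*{Connected components}
Let $\mu$ be holomorphic. By \cite{kozo}, hyperelliptic components occur only for $\mu=(2g-2)$ and $(g-1,g-1)$. For $g\ge4$ there is one non-hyperelliptic component if some $m_i$ is odd, and otherwise there are two, distinguished by parity. If all $m_i$ are even, both parities occur as soon as $g\ge3$. The minimal stratum has $1,1,2$ components in genus $1,2,3$, and $3$ components in higher genus.

\begin{lem}\label{lem:comp}
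Consider a multi-scale differential of holomorphic type~$\mu$ without horizontal nodes.
\begin{enumerate}
\item If two edges have the same endpoints but different enhancements, it does not lie in a hyperelliptic component.
\item Let all $m_i$ be even. If some $\kappa_e$ is even, changing the prong-matching at~$e$ by one step changes the parity. If all $\kappa_e$ are odd and some top level vertex has genus at least~$3$, the parity can be changed by changing the differential at that vertex only.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The hyperelliptic involution extends to the limit curve and preserves the directions and enhancements of the edges. The two edges would give a cycle in the dual graph of the quotient, which is a tree.

(2) The parity is the Arf invariant of $q(\gamma)=\ind(\gamma)+1\bmod 2$. The vanishing cycle $c_e$ has $q(c_e)=\kappa_e+1$. One step of the prong-matching replaces $q$ by $q+\langle c_e,\cdot\rangle$, which adds $q(c_e)$ to the Arf invariant. If all $\kappa_e$ are odd, then $q$ is zero on the vanishing cycles, so the parity is the sum of the parities of the vertices.
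\end{proof}

\subsection*{One-dimensional generalized strata}
We denote a generalized stratum of genus zero by its orders of zeroes and poles. Bars divide the poles into \emph{parts}, and the residues in each part sum to zero. All points are numbered. The genus of a curve is that of its smooth projective model.

\begin{prop}\label{prop:curves}
\leavevmode
\begin{enumerate}
\item Let $a_1,\dots,a_4$ be non-zero integers with sum~$2$, no subset of which has sum~$1$. The differentials on $\bP^1$ with orders $a_1,\dots,a_4$ and two further residueless double poles form, up to scale, an irreducible curve of genus one. Its quotient by the exchange of these two poles also has genus one.
\item Each of the following strata is a curve with a component of positive genus:
\begin{gather*}
(4,3,1;-2\,|\,{-2}\,|\,{-2}\,|\,{-2}\,|\,{-2}),\qquad(3,3,1;-3\,|\,{-2}\,|\,{-2}\,|\,{-2}),\\
(7,1;-2,-2\,|\,{-2}\,|\,{-2}\,|\,{-2}),\qquad(6;-2,-2\,|\,{-2},-2).
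\end{gather*}
\item Let $R$ be the compactification of $(a;-d_1,-d_2,-d_3\,|\,{-p_1}\,|\cdots|\,{-p_t})$, where all poles have order at least~$2$. Then
\[
 \chi(R)=(t+1)!\,\Bigl(2-\frac12\sum_jp_j\Bigr)\prod_j(p_j-1).
\]
The group permuting those of the last $t$ poles that have equal order acts freely on~$R$.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:curves}. We also use the following count of Chen and Chen \cite[Prop.~3.8]{cc}:
\begin{equation}\label{eq:count}
 \#\,(a;-d_1,-d_2\,|\,{-p_1}\,|\cdots|\,{-p_t})=t!\prod_j(p_j-1).
\end{equation}

\section{Non-trivial classes in $H^3(\ocH)$}\label{sec:H3}
Call a level \emph{decomposable} if its vertices can be divided into two non-empty sets such that rescaling the differentials in one set preserves the residue conditions. A top level with at least two vertices and no horizontal edges is decomposable.

\begin{lem}\label{lem:indep}
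Let $\cD$ be a set of irreducible boundary strata of $\ocH$ whose graphs have $L+1$ levels, with all edges joining consecutive levels. Assume that
\begin{enumerate}
\item[(a)] all levels of these graphs, except possibly the bottom one, are decomposable;
\item[(b)] every isomorphism between two of these graphs that respects legs and directions of edges also respects levels.
\end{enumerate}
For $D\in\cD$ let $A_D\subset H^r(M_D)$ be a subspace that injects into $H^r(Y_D)$. Then pullback to $D$ followed by $(\iota_D)_*$ gives an injection
\[
 \bigoplus_{D\in\cD}A_D\longrightarrow H^{2L+r}(\ocH).
\]
If $r>0$ and $\mu$ is holomorphic, its image contains no non-zero tautological class.
\end{lem}
\begin{proof}
Fix $D\in\cD$, with graph $\Gamma$, and decompose each level above the bottom. Write the differential at such a level as $(\omega',\omega'')$. Replacing it by $(s\omega',t\omega'')$ for $[s:t]\in\bP^1$ defines a morphism
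\[
 j:Y_D\times(\bP^1)^L\longrightarrow B_D .
\]
At $s=0$ and at $t=0$ the level splits into two levels. The underlying curves do not depend on the points of~$\bP^1$, and acquire no nodes. Let $h_i$ be the class of a point of the $\bP^1$ for level $1-i$, and put $h_{L+1}=0$. Replace $D^s$ in \eqref{eq:cp} by a resolution, and define
\[
 \Phi_D:H^{2L+r}(\ocH)\to H^r(Y_D),\qquad \Phi_D(x)=\int_{(\bP^1)^L}j^*p_*c^*\iota_D^*x .
\]

At a point that is not a simple pole, the leading coefficient of the differential trivializes a power of the cotangent line over~$Y_D$. Hence $j^*\psi=0$ for such points. The edge $e_i$ becomes longer at exactly one end of the $i$th copy of $\bP^1$, and its length depends only on the $i$th and $(i+1)$st copies. Therefore $j^*\nu_i=-a_ih_i-a_i'h_{i+1}$ with $a_i>0$. By \eqref{eq:normal}, for $\alpha\in A_D$ we get
\begin{equation}\label{eq:diag}
 \Phi_D\bigl((\iota_D)_*\alpha\bigr)=(-1)^La_1\cdots a_L\deg(p)\cdot\alpha|_{Y_D}.
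\end{equation}

Let $D'\ne D$ be another member of $\cD$, whose graph $\Gamma'$ has at least as many edges as~$\Gamma$. Suppose that $D\cap D'$ contains a point with no nodes other than those of~$\Gamma$. Both $\Gamma$ and $\Gamma'$ are then obtained from the graph of this point by merging levels, without contracting any edge. By (b) the same levels are merged in both cases, so $D$ and $D'$ coincide near this point. This is a contradiction. Thus $p(c^{-1}(D\cap D'))$ misses the image of~$j$, and $\Phi_D$ kills all classes pushed forward from~$D'$.

Given a non-zero element $(\alpha_D)$ of $\bigoplus A_D$, choose $D$ with $\alpha_D\ne0$ and with the fewest edges. By the last paragraph and \eqref{eq:diag}, $\Phi_D$ is non-zero on its image.

It remains to see that $\Phi_D$ kills every tautological class~$x$ when $r>0$ and $\mu$ is holomorphic. By \cite[Thm.~2.6 and Cor.~2.7]{dg}, the class $p_*c^*\iota_D^*x$ is a linear combination of products of boundary strata of the $B^{[i]}$, decorated with $\psi$-classes. Its pullback under $j$ therefore lies in $\bQ[h_1,\dots,h_L]$, and $\Phi_D(x)=0$.
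\end{proof}

For $L=1$ condition (b) is automatic. If $M_D$ maps onto a smooth projective curve~$E$, then $H^1(E)$ injects into $H^1(Y_D)$, since $Y_D\to E$ is dominant. We conclude that
\begin{equation}\label{eq:b3}
 b_3(\ocH)\ge\sum_Db_1(E_D)
\end{equation}
for any set of vertical divisors $D\subset\ocH$ with at least two top level vertices, and any surjections $M_D\to E_D$ onto smooth projective curves.

\begin{proof}[Proof of Theorem~\ref{thm:H3}]
We construct a two-level graph $\Gamma_\mu$ with at least two top level vertices, and with a bottom level vertex, the \emph{core}, whose moduli contain a curve of positive genus. All marked points that we do not mention are placed on the hub.

\smallskip\noindent\textit{Case A: $m_1\ge9$.} We use the graph of \cite{dg}. The core has genus one and carries~$z_1$. It is joined by one edge to a tail of genus one, and by one edge to the hub, which has genus $g-2$. It parameterizes residueless differentials of type $(m_1,-2,2-m_1)$. This curve has a component of positive genus by \cite[Prop.~2.1]{dg}, which rests on \cite{leetahar}.

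\smallskip\noindent\textit{Case B: $m_3\ge2$.} The core is rational and carries $z_1,z_2,z_3$. It is joined to two tails of genus one, and by one edge to the hub, which has genus $g-2$. Proposition~\ref{prop:curves}(1) applies with $a=(m_1,m_2,m_3,2-m_1-m_2-m_3)$.

\smallskip\noindent\textit{Case C: $m_2\ge2$, $m_1+m_2\ge7$, and $(m_1,m_2)\ne(4,3),(5,3)$.} Let $d=3$ if $m_2=3$, and $d=2$ otherwise. Then $d'=m_1+m_2-2-d$ is larger than~$d$, and $d\ne m_1-1,m_2-1$. The core is rational and carries $z_1,z_2$. It is joined to two tails of genus one, and to the hub by two edges with poles of orders $d$ and~$d'$. The hub has genus $g-3$. If this is zero, the hub carries a marked pole and so is stable. Proposition~\ref{prop:curves}(1) applies with $a=(m_1,m_2,-d,-d')$.

\smallskip\noindent\textit{Case D: all remaining signatures.} Here $6\le\sigma(\mu)\le8$, so $g\ge9$. There are seven possibilities for the multiple zeroes, and we take a rational core as in the following table.
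\[
\begin{array}{|l|l|c|}
\hline
\text{core}&\text{simple zeroes on top}&\text{total used}\\ \hline
(4,2;-2,-2\,|\,{-2}\,|\,{-2})&2,0\,|\,0\,|\,0&4\\
(5,3;-3,-3\,|\,{-2}\,|\,{-2})&1,1\,|\,0\,|\,0&4\\
(8;-2,-2,-2\,|\,{-2}\,|\,{-2})&2,0,0\,|\,0\,|\,0&6\\ \hline
(4,3,1;-2\,|\,{-2}\,|\,{-2}\,|\,{-2}\,|\,{-2})&2\,|\,2\,|\,2\,|\,2\,|\,0&9\\
(3,3,1;-3\,|\,{-2}\,|\,{-2}\,|\,{-2})&1\,|\,2\,|\,2\,|\,0&6\\
(7,1;-2,-2\,|\,{-2}\,|\,{-2}\,|\,{-2})&2,0\,|\,2\,|\,2\,|\,0&9\\
(6;-2,-2\,|\,{-2},-2)&2,0\,|\,2,0&8\\ \hline
\end{array}
\]
Each pole of the core is joined to its own top level vertex, which carries the listed number of simple zeroes. The first of these vertices is the hub. Within each part, consecutive top level vertices are joined through an auxiliary bottom level vertex of type $(1,1,-2,-2)$. The last column counts all simple zeroes used. It is at most $16-\sigma(\mu)$, so there are enough of them, and the remaining marked points have non-negative total order.

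An auxiliary vertex carries a differential $(\alpha+rz^{-1}+\beta z^{-2})\,dz$, whose residue~$r$ is arbitrary. The global residue conditions can therefore be solved exactly when the residues in each part of the core sum to zero. Proposition~\ref{prop:curves}(1) applies to the first three rows, and Proposition~\ref{prop:curves}(2) to the others.

\smallskip
In all four cases an automorphism of $\Gamma_\mu$ fixes every edge of the core, except that it may exchange the two tails when Proposition~\ref{prop:curves}(1) is used. So there is a divisor $D$ with graph $\Gamma_\mu$ such that $M_D$ maps onto a curve of positive genus. By \eqref{eq:b3}, $H^3(\ocHgnm)\ne0$.

Now let $\mu$ be holomorphic, so that $g\ge6$. In Case~D the stratum is connected. In the other cases the hub has genus at least~$3$, so by Lemma~\ref{lem:comp}(2) we can prescribe the parity of $D$ without changing the core.

Finally, $D$ does not lie in a hyperelliptic component. In Case~B there is none, and in Case~C we use Lemma~\ref{lem:comp}(1). In Case~A with $n=2$, the involution would exchange $z_1$ and $z_2$, which are on different levels. In Case~A with $n=1$, it would fix the three special points of the core. The core would then vary in the modular curve $X(2)$, which is rational.
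\end{proof}

\section{Lower bounds for Betti numbers}\label{sec:lower}
A zero of large order gives exponential growth through the many ways of attaching tails to it.

\begin{proof}[Proof of Theorem~\ref{thm:exp}(1) and (2)]
For each $i$ with $m_i\ge13$ write $m_i+2=2w_i+d_i$ with $d_i\in\{9,10\}$, so that $w_i\ge3$. Put $z_i$ on a rational bottom level vertex $v_i$, and put all other zeroes on the hub. Join $v_1$ to the hub by three edges with poles of orders $2,3,d_1-5$. Join each other $v_i$ to the hub by two edges with poles of orders $2,d_i-2$.

For each $i$ choose a multiset $\tau_i$ of connected components of minimal strata, of genera $h_1,\dots,h_t$ with sum~$w_i$. Attach corresponding tails to $v_i$. Let $G_i$ be the group that permutes the tails lying in the same component, and put
\[
 N(\tau_i)=\frac{t!}{|G_i|}\prod_j(2h_j-1).
\]
Let $R_i$ be the compactified generalized stratum of $v_i$. For $i>1$ the set $R_i/G_i$ has at least $N(\tau_i)$ points, by \eqref{eq:count}. For $i=1$, Proposition~\ref{prop:curves}(3) gives
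\[
 b_1(R_1/G_1)\ge-\chi(R_1)/|G_1|=(t+1)(w_1-2)N(\tau_1)\ge N(\tau_1).
\]

The curve underlying a general point of a divisor of this shape determines the $\tau_i$, and determines the numbering of the tails up to $\prod G_i$. Thus $M_D$ maps onto a component of $\prod_iR_i/G_i$. Conversely, each such component comes from a divisor in the given~$\ocH$. This follows from Lemma~\ref{lem:comp}, since $v_1$ is joined to the hub by edges of enhancements $1$ and~$2$. By \eqref{eq:b3},
\[
 b_3(\ocH)\ge\prod_iW(w_i),\qquad W(w)=\sum_{\tau\text{ of total genus }w}N(\tau).
\]

The number $W(w)$ counts ordered sequences of components of minimal strata, where a component of genus $h$ has weight $2h-1$. Hence $\sum W(w)x^w=1/(1-T(x))$. The only pole of this function in the disc $|x|\le1/\rho$ is a simple pole at $1/\rho$, and all $W(w)$ are positive. So $W(w)\ge c_0\rho^w$ for some $c_0>0$. Since $\sum w_i\ge g-1-6n$, this proves (1).

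For (2) we use only the vertex $v_1$, and put $z_2,\dots,z_n$ on the hub. We take $d_1\ge9$ bounded, of the same parity as $m_1$, and large enough that the hub has positive genus. Then $w_1=g-O(1)$, and the same count applies.
\end{proof}

Many zeroes of small order give many graphs. Let $S$ be a set of numbered points with orders $1\le a_i\le M$ of even sum, and put $w(S)=\sum(a_i/2+1)$. A \emph{web} on $S$ is a connected two-level graph with a distinguished top level vertex, its \emph{root}, such that:
\begin{itemize}
\item all edges have enhancement~$1$;
\item the bottom level vertices are rational and carry all points of~$S$;
\item the graph stays connected when any one bottom level vertex is removed.
\end{itemize}
Every web supports a twisted differential. Indeed, the admissible residue vectors are the $1$-cycles of the graph. By the last condition, they surject onto the space of residue vectors at each bottom level vertex. The residue map of such a vertex is dominant, by period coordinates, so a general cycle is realized.

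\begin{lem}\label{lem:webs}
For $w=w(S)$ large, the number of isomorphism classes of webs on $S$ is at least $\exp\bigl(w\log w-C\,w\log(M\log w)\bigr)$, with an absolute constant~$C$.
\end{lem}
\begin{proof}
Let $2u$ be the number of points of odd order, and pair them in any of the $(2u-1)!!$ ways. Take a bottom level vertex for each pair and for each point of even order. There are at least $w/(M+2)$ such vertices. Each has between $2$ and $M+1$ double poles, and the total number of edges is $w-u$.

Take $V=\lceil w/((M+2)\log w)\rceil$ top level vertices, the first being the root. Arrange them in a cycle, alternating with $V$ distinct bottom level vertices. Attach each of the other $w-u-2V$ edges to any top level vertex. The result is a web. Forgetting the numbering of the top level vertices and of the edges at each bottom level vertex leaves at least
\[
 \frac{(2u-1)!!\;V^{w-u-2V}}{V!\,(M+1)^{w}}
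\]
isomorphism classes. Now use $\log(2u-1)!!\ge u\log w-O(w)$, $V\log V=O(w)$, and $\log V\ge\log w-\log((M+2)\log w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(3) and of the lower bound in Theorem~\ref{thm:sharp}(1)]
Suppose that $n$ is large. The construction of $\Gamma_\mu$ prescribes the positions of at most $11$ zeroes, and leaves the others on the hub. Keep two more zeroes on the hub, and let $S$ be a set of remaining zeroes of even total order. Remove $S$ from the hub, and attach a web on $S$ by identifying its root with the hub.

This changes neither the residue conditions on the core nor the way automorphisms act on its edges. If all $m_i$ are even, the hub still has genus at least~$3$. So by Lemma~\ref{lem:comp} each web gives a divisor $D\subset\ocH$ for which $M_D$ maps onto a curve of positive genus. The web can be read off from the graph. By \eqref{eq:b3}, $b_3(\ocH)$ is at least the number of webs on~$S$.

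In Theorem~\ref{thm:sharp}(1) we may assume $m_1\le\sqrt g$, as otherwise the lower bound follows from $b_3\ge1$. Then $S$ can contain all but at most $14$ zeroes, so $w(S)=g+n-O(\sqrt g)$. Apply Lemma~\ref{lem:webs} with $M=m_1$.

For Theorem~\ref{thm:exp}(3), suppose first that $n\le g/\sqrt{\log g}$. Then $m_1\ge13$ for large~$g$, and part~(1) suffices because $\rho>3.47$. Otherwise at least $n/2$ zeroes have order at most $M=4\sqrt{\log g}$. Choosing $S$ among them, Lemma~\ref{lem:webs} gives $\log b_3\ge c\,g\sqrt{\log g}$ with $c>0$.
\end{proof}

With a third level we can first break up any zeroes into nodes of convenient orders.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:sharp}(2) and (3)]
Let $Z$ consist of all zeroes of order greater than $\log g$ and at most $27$ others, chosen so that its total order $m_Z$ is at least~$27$. Level $-2$ is one rational vertex carrying~$Z$. It has two poles of order $13$, and $O(g/\log g)$ further poles of orders between $3$ and $2\log g$, with sum $m_Z-24$. Let $S$ consist of the zeroes not in $Z$ and the upper ends of the edges at these further poles. Its total order is even, and
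\[
 w(S)=g+n-13-|Z|=g+n-O(g/\log g).
\]

Levels $0$ and $-1$ contain a web on~$S$, whose root we take as the hub. They also contain two rational cores at level $-1$, each of type
\[(11;-2,-3,-4\,|\,{-2}\,|\,{-2}).\]
The zero of each core is joined to a pole of order~$13$. Its first three poles are joined to the hub, and its last two poles to tails of genus one. The union of the two upper levels is connected, so there is no residue condition at level~$-2$. By Lemma~\ref{lem:comp}, each such graph is the graph of a stratum $D\subset\ocH$.

We choose one $D$ for each isomorphism class of graphs. Forgetting the numbering of the $O(g/\log g)$ edges at the bottom vertex identifies at most $e^{O(g)}$ webs. By Lemma~\ref{lem:webs}, the logarithm of the number of strata is at least $(g+n)\log g-O(g\log\log g)$.

Lemma~\ref{lem:indep} applies with $L=2$. For (a), the top level has several vertices, and each core can be rescaled on its own. For (b), the top level consists of the vertices without poles, and the bottom vertex is the one carrying~$Z$.

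Let $E$ be the quotient curve in Proposition~\ref{prop:curves}(1) for $a=(11,-2,-3,-4)$. The two cores give a morphism $M_D\to\Sym^2E$. Moreover $Y_D=Y_1\times Y_2\times Y'$, where $Y_1$ and $Y_2$ each dominate~$E$. By the K\"unneth formula, the non-zero spaces
\[
 H^0(\Sym^2E),\qquad H^1(\Sym^2E),\qquad\textstyle\bigwedge^2H^1(E)\subset H^2(\Sym^2E)
\]
inject into $H^*(Y_D)$. The first two give the bounds for $b_4$ and $b_5$, and the Hard Lefschetz Theorem gives those for larger~$k$. The third is spanned by a rational class of type $(1,1)$, which is algebraic. This gives the bound in (3).
\end{proof}

\section{The upper bound}\label{sec:upper}
The following proposition completes the proof of Theorem~\ref{thm:sharp}. In this section $\mu$ is holomorphic, $k$ is fixed, and $C$ denotes various constants depending only on~$k$.

\begin{prop}\label{prop:upper}
We have $b_k(\ocHgnm)\le C^g\,g^{g+n}$.
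\end{prop}

We first cover each boundary stratum by a product. Let $\Gamma$ be any level graph. We treat horizontal nodes as pairs of simple poles with opposite residues. Let $\hY^{[i]}\to Y^{[i]}$ be the finite \'etale cover given by choosing a prong at every end of a vertical edge. The action of $\bC$ by rescaling lifts to $\hY^{[i]}$, and the quotient $\hB^{[i],\circ}$ is a finite cover of $Y^{[i]}/\bC^*$. Let $\hB^{[i]}$ be the normalization of $B^{[i]}$ in this cover. Matching the chosen prongs defines
\[
 \zeta_\Gamma:\prod_i\hB^{[i]}\longrightarrow\ocHgnm
\]
on the interior. By \eqref{eq:cp} the closure of its graph is finite over the source, which is normal. So $\zeta_\Gamma$ is a morphism. It is $\Aut(\Gamma)$-invariant, and its image is the closed stratum of~$\Gamma$.

\subsection*{Levels with a vertex of large genus}

\begin{lem}\label{lem:vanish}
If some vertex of level~$i$ has genus greater than $k+1$, then $H_j(\partial\hB^{[i]})\to H_j(\hB^{[i]})$ is surjective for $j\le k$.
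\end{lem}
\begin{proof}
Meromorphic strata are affine \cite{chen}. A holomorphic stratum of genus~$h$ has no cohomology with local coefficients in degrees exceeding its complex dimension plus~$h$; see \cite[Thm.~C and \S~1.3.2]{mondello}. The space $Y^{[i]}$ is a product of unprojectivized holomorphic strata and an affine stack. Its dimension $d+1$ is at least twice the sum of the genera of the vertices. Hence $H^j(\hY^{[i]})=0$ for $j>3(d+1)/2$.

By the Gysin sequence, $H^j(\hB^{[i],\circ})=0$ for $j>d+(d+1)/2$. By Poincar\'e duality, $H_j(\hB^{[i]},\partial\hB^{[i]})=0$ for $j<(d-1)/2$. Finally, $d+1\ge2k+4$.
\end{proof}

We call a level of a multi-scale differential \emph{rational} if all its vertices have genus zero, and \emph{residueless} if all its residues vanish.

\begin{lem}\label{lem:residueless}
Every component $B$ of a compactified generalized stratum without simple poles contains a point without horizontal nodes that consists of a residueless level above a rational level. One of the two levels may be absent.
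\end{lem}
\begin{proof}
We use induction on $\dim B$, and may assume that some vertex has positive genus. The residues at the marked poles are sections of $\cO(1)$. We claim that they have a common zero on~$B$.

Suppose not. Then every vertex has a pole, since otherwise we could move that vertex above all others. The residues define a morphism from $B$ to a projective space. Its fibers through interior points have positive dimension, since absolute periods can be varied with all residues fixed. So there is a smooth complete curve $F$ with a non-constant map to $B$, meeting the interior, on which $\cO(-1)$ is trivial.

Let $q$ be a pole of order $b\ge2$, with cotangent line $\mathbb L_q$. The leading coefficient at $q$ is a non-zero section of $\mathbb L_q^{1-b}$ over $F$, so $\deg\mathbb L_q\le0$. But $\mathbb L_q$ has positive degree in a non-isotrivial family of stable pointed curves with smooth general fiber \cite[Ch.~XIV]{acg}. So after a finite base change the pointed curve containing $q$ is constant. The leading coefficient is then a function on $F$, hence constant, and so is the differential. This holds at every vertex, a contradiction.

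At a common zero the top level has no residues at the marked poles. We smooth all horizontal nodes by regluing cylinders, which does not change residues, and we smooth all level passages but the first. This gives a point with a residueless top level and at most one other level. If the second level is present, we move it within its component to a point given by the induction hypothesis.

If there are now two residueless levels, they satisfy the global residue conditions of the residueless stratum for their union. By the description of closures of generalized strata \cite[\S~4.1]{cmz}, they can be smoothed to one residueless level.
\end{proof}

\subsection*{Differentials of bounded genus}
The \emph{size} of a differential with marked points of orders $a_j$ is $s=\sum(|a_j|+1)$. Its Delaunay decomposition has the points of order $a_j\ge0$ as vertices. Its faces are convex polygons inscribed in circles, and one domain around each pole, whose corners have angles at least~$\pi$; see \cite{masursmillie}, \cite{tahar} and \cite[\S~6]{bct}. We define the \emph{type} of the differential to consist of:
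\begin{itemize}
\item the ribbon graph of this decomposition, with the orders of the marked points but without their numbering;
\item the signs ($+$, $-$ or $0$) of the real and imaginary parts of the edge vectors;
\item for each corner of a polar domain, of angle $\theta$, the integers $\lfloor\theta/\pi\rfloor$ and $\lceil\theta/\pi\rceil$.
\end{itemize}
Delaunay edges and strict inequalities persist under small deformations. So the loci of constant type are unions of connected components of the steps of a filtration by closed subsets.

\begin{lem}\label{lem:types}
There are at most $C^s$ types of size~$s$ and genus at most $k+1$. Fix a tuple of such types, of total size~$s$, and linear equations for the residues. Let $P$ be the space of tuples of differentials, identified with these types, that satisfy the equations. Then $H^*(P)$ and $H^*_c(P)$ have dimension at most~$C^s$, and the prongs form trivial coverings of~$P$.
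\end{lem}
\begin{proof}
There are $O(s)$ edges, and the sum of all angles is at most $2\pi s$. The number of ribbon graphs of bounded genus is at most exponential in the number of edges \cite{bc}. This gives the first claim.

A point of $P$ is determined by its edge vectors. These satisfy $O(s)$ equations and strict inequalities of degree at most~$4$. They express the residue equations, the prescribed signs of coordinates and of $\sin\theta$, that the polygons close up and are convex and inscribed, and the strict Delaunay condition for adjacent polygons. A deformation of the vectors preserving these conditions deforms the faces, and keeps the type. So $P$ is a union of connected components of the set defined by these conditions.

Replacing each inequality $f>0$ by an equation $y^2f=1$ in a new variable makes $P$ a union of components of a real algebraic set, defined in bounded degree in $O(s)$ variables. The one-point compactification of this set is algebraic of the same kind. Milnor's theorem \cite{milnor} bounds the total Betti number of a set defined in degree $\delta$ in $N$ variables by $\delta(2\delta-1)^{N-1}$, which gives the second claim.

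The last claim holds because no edge passes through the horizontal direction as we move in~$P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\textit{Step 1: generators.} For $j>0$ choose a complement $K^{[i]}_j\subset H_j(\hB^{[i]})$ to the image of $H_j(\partial\hB^{[i]})$. We choose it to depend only on the generalized stratum, and to be invariant under the finite group of its relabelings. Put $K_0^{[i]}=H_0(\hB^{[i]})$. We claim that $H_k(\ocHgnm)$ is spanned by the spaces
\begin{equation}\label{eq:gens}
 (\zeta_\Gamma)_*\bigotimes_iK^{[i]}_{k_i},\qquad\sum k_i=k .
\end{equation}
By the K\"unneth formula, the image of $(\zeta_\Gamma)_*$ in degree~$k$ is spanned by \eqref{eq:gens} and by classes supported on the union of the deeper strata. By \cite[Prop.~8.2.7]{deligne}, the latter lie in the sum of the images of $(\zeta_{\Gamma'})_*$ over the proper degenerations $\Gamma'$ of~$\Gamma$. The claim follows by descending induction on the codimension, ending at the trivial graph.

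\smallskip
\textit{Step 2: reducing the number of levels.} Call level~$i$ \emph{active} if $k_i>0$, and \emph{small} if all its vertices have genus at most $k+1$. There are at most $k$ active levels, and by Lemma~\ref{lem:vanish} we may assume that they are small.

On an inactive level we may take the class of a point, and move this point within its component of $\hB^{[i]}$. A boundary point of $\hB^{[i]}$ is a multi-scale differential with prongs. It is thus given by interior points of the factors of a degeneration $\Gamma'$, and at these points $\zeta_\Gamma$ and $\zeta_{\Gamma'}$ restrict to the same map on the remaining factors. So degenerating or undegenerating inactive levels changes neither the class nor the active levels.

We first smooth all horizontal nodes on inactive levels, and merge adjacent inactive levels. We then apply Lemma~\ref{lem:residueless} to each of the at most $k+1$ inactive levels. It follows that we only need graphs with at most $3k+2$ levels, and classes that are represented by a residueless point on every level that is not small.

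For such a graph let
\[
 P_\Gamma=\prod_{i\text{ small}}\hY^{[i]}\times\prod_{i\text{ not small}}\pi_0\bigl(\text{residueless locus in }\hY^{[i]}\bigr).
\]
Each $K^{[i]}_j$ is isomorphic to an $\Aut(\Gamma)$-subrepresentation of a single cohomology group of $\hB^{[i],\circ}$; for $j>0$ this is Poincar\'e duality. By the Gysin sequence it is then isomorphic to a subrepresentation of $H^*(\hY^{[i]})$. Since $\zeta_\Gamma$ is invariant, the graph $\Gamma$ contributes to $b_k$ at most
\[
 C\dim H^*(P_\Gamma)^{\Aut(\Gamma)}=C\dim H^*_c\bigl(P_\Gamma/\Aut(\Gamma)\bigr).
\]

\smallskip
\textit{Step 3: cutting into pieces.} The graph has at most $3g-3+n\le5g$ edges, and $\sum(\kappa_e-1)\le2g-2$ along each level passage. Hence $\sum\kappa_e\le Cg$. The sizes $s_v$ of the vertices therefore have sum at most $Cg$, and the number of choices of prongs is $\prod\kappa_e^2\le C^g$.

We cut $P_\Gamma/\Aut(\Gamma)$ into pieces by fixing the type, with a numbering of its marked points, at each vertex of a small level, and the component of the residueless stratum at each other vertex. By Lemma~\ref{lem:types}, each piece has $\dim H^*_c\le C^g$. As $\dim H^*_c$ is subadditive over a filtration, it remains to count the pieces.

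Up to renumbering the marked points, residueless strata of size~$s$ have at most $C^s$ components. In genus at most one this follows from Lemma~\ref{lem:types}. In higher genus it follows from \cite{kozo} and from Lee's theorem \cite{lee}, which says that there are at most two non-hyperelliptic components, and that a hyperelliptic component is determined by the action of the involution on the poles.

Fix one numbered representative of each type and of each such class of components. A piece is then determined by $\Gamma$, an ordering of the half-edges at each vertex, and a representative at each vertex. Isomorphic data give the same piece. There are at most $C^g$ choices of levels, enhancements and representatives.

It remains to count connected graphs with $n$ numbered legs, at most $12g$ half-edges, first Betti number at most~$g$, and ordered half-edges at each vertex. Cutting the edges outside a spanning tree gives a plane tree with a first half-edge at each vertex, and there are at most $C^g$ of those. To recover the graph we number $n$ of the loose ends, and join the others in at most $g$ pairs. This can be done in at most $(12g)^{g+n}$ ways. Since $n<2g$, the proposition follows.
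\end{proof}

\section{Proof of Proposition~\ref{prop:curves}}\label{sec:curves}

\subsection*{Part (1)}
Put the residueless poles at $0$ and $\infty$, so that $\omega=z^{-2}\prod(z-x_i)^{a_i}dz$, with $(x_i)$ defined up to scale. The residues vanish exactly when
\[
 \sum a_ix_i=0,\qquad\sum a_i/x_i=0 .
\]
After clearing denominators, this is a plane cubic in $\bP^3$.

At a singular point with all $x_i\ne0$, the vectors $(a_i)$ and $(a_i/x_i^2)$ are proportional. We may then assume $x_i=\pm1$, so that $\sum\pm a_i=0$, and some subset has sum~$1$. This is excluded. If one coordinate vanishes, then exactly two do, say $x_1=x_2=0$. The gradient of the cubic form is then $x_3x_4(a_2,a_1,0,0)$, which is not proportional to $(a_i)$. So the cubic is smooth. Since it contains no line, the $x_i$ are non-zero and distinct at its general point.

The exchange of the two poles is $x_i\mapsto1/x_i$. A fixed point with all $x_i\ne0$ would again have $x_i=\pm1$ up to scale. The point with $x_1=x_2=0$ is sent to the point with $x_3=x_4=0$, and similarly for the other pairs. The involution is thus free, and the quotient has genus one.

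\subsection*{Part (2)}
All four strata have dimension one, by period coordinates. In each of the following families three marked points are fixed, and the parameters can be recovered from the positions of the others. Each family is thus birational to a component of its stratum.

For the first stratum take $\omega=d(1/Q)$ with $Q=z^5+z^4+t$. It has zeroes of orders $4,3,1$ at $\infty,0,-4/5$. Numbering the roots of $Q$ gives an $S_5$-cover of the $t$-line with three branch points, of orders $2,4,5$. This is Bring's curve, of genus~$4$.

For the next two strata, note that a cubic rational function with four distinct critical points has a Galois closure of genus one. Indeed, the closure is an $S_3$-cover with four branch points of order~$2$.

For the second stratum let $Q=z^3+z^2+z+1+t(z^2+2z+3)$, and
\[
 f=\frac{z^4(z+t-1)}{(z-1)^2Q}=1+\frac{(1+4t)z-(1+3t)}{(z-1)^2Q}.
\]
For general~$t$, the differential $df$ has triple zeroes at $0$ and $\infty$, a triple pole at $1$, double poles at the roots of~$Q$, and hence one simple zero. The equation $Q=0$ expresses $t$ as a cubic rational function of $z$. Its critical points are the roots of $z^4+4z^3+10z^2+4z+1$. They satisfy $z+1/z=-2\pm2i$, and so are distinct.

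For the third stratum let $Q=7z^3-3z+t(5z^2-1)$, $y=-(5t^2+3)/(8t)$, and
\[
 \omega=\frac{(z-y)\,dz}{(z^2-1)^2Q^2}.
\]
This has a zero of order $7$ at $\infty$. Its residues at the roots of $Q$ vanish because of the identity
\[
 (z^2-1)(z-y)Q''+(3z^2-4yz+1)Q'=(15z-5t-18y)Q .
\]
The critical points of $t$ as a function of $z$ are the four distinct roots of $35z^4-6z^2+3$.

For the fourth stratum let $Q=z^2+sz+w-1$ and $\omega=(z^2-1)^{-2}Q^{-2}dz$. The residues at $\pm1$ are $\mp(w\pm3s+4)/\bigl(4(w\pm s)^3\bigr)$. They sum to zero if $(2w-1)s^2=3w^2$. This curve is parameterized birationally by $w=(3y^2+1)/2$ and $s=w/y$. Along it, the discriminant of $Q$ equals
\[
 \frac{(1+15y^2)(1-y^2)}{4y^2}.
\]
Numbering the roots of $Q$ thus gives a curve of genus one.

\subsection*{Part (3)}
Let $q_1,q_2,q_3$ be the first three poles, with residues $r_1,r_2,r_3$. Put
\[
 d=\sum d_i,\qquad p=\sum p_j,\qquad N=(t+1)!\prod(p_j-1).
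\]
A differential on $\bP^1$ with a single zero and at least two poles is never exact: its primitive would have smaller degree than its local degree at the zero. So it has at least two non-zero residues. In particular $(r_1:r_2:r_3)$ defines a map from $R$ to a line. By period coordinates, this map is unramified in the interior.

Consider a boundary point of~$R$. Its graph is a tree with two levels and one bottom level vertex, since there is only one marked zero. Each top level vertex has one edge, so it carries at least two of the $q_i$ by the observation above. For the same reason the bottom level vertex carries one of them. Hence there is one top level vertex, carrying $q_i$, $q_j$ and a subset $I$ of the last $t$ poles, while $q_l$ and the remaining poles are on the bottom.

By \eqref{eq:count}, for given $l$ and $I$ there are $|I|!\,(t-|I|)!\prod(p_j-1)$ such points. For given $l$ there are thus $N$ in total. The smoothing parameter of the single node is a local coordinate on~$R$. In it, $r_l/r_i$ vanishes to order
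\[
 \kappa=d_i+d_j-1+\sum_{u\in I}p_u .
\]
By the symmetry between $I$ and its complement, the average of $\kappa$ over these $N$ points is $d_i+d_j-1+p/2$. The fiber $r_l=0$ also contains $N(d_l-1)$ interior points, again by \eqref{eq:count}. So the map has degree $N(d-2+p/2)$, and the Riemann--Hurwitz formula gives
\[
 \chi(R)=2N(d-2+p/2)-N(2d-6+3p/2)=N(2-p/2).
\]

Finally, a permutation of the last $t$ poles that fixes a point of $R$ is induced by an automorphism of the underlying curve fixing the zero and $q_1,q_2,q_3$. Counting the node, if there is one, this automorphism fixes three points on each component. So it is trivial. \qed

\end{document}
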